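\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\hB}{\widehat{\mathcal{B}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\si}{\sigma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\wt}{\mathrm{wt}}

\title{\bf Presentations of fused Hecke algebras and of their centraliser quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

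\begin{abstract}
We give a finite presentation of the fused Hecke algebra of an arbitrary sequence $(k_1,\dots,k_n)$, over any ring on which this algebra is defined. We then present the centraliser of any tensor product of $q$-symmetric powers of the vector representation of $U_q(gl_N)$, for $q$ not a root of unity. For this we prove the conjecture of Cramp\'e and Poulain d'Andecy that a fused antisymmetriser generates the kernel of the Schur--Weyl map, and the two related conjectures of Guilhot and Poulain d'Andecy. Finally, we prove the divisibility conjecture of Poulain d'Andecy and Zaimi, and extend their one-boundary presentation to every $q$ with $q^2\neq1$.
\end{abstract}

\section{Introduction}

By quantum Schur--Weyl duality \cite{Jim}, every endomorphism of a tensor power of the vector representation of $U_q(gl_N)$ comes from a Hecke algebra. This centraliser is presented by the braid and quadratic relations, which do not involve $N$, together with the vanishing of the $q$-antisymmetriser on $N+1$ strands.

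Cramp\'e and Poulain d'Andecy \cite{CP} considered the $q$-symmetric powers $L^N_{(k)}$. To a sequence $\bk=(k_1,\dots,k_n)$ they attached the fused Hecke algebra $H_\bk$ and a surjection
\begin{equation}\label{SW}
H_\bk\to\End_{U_q(gl_N)}\bigl(L^N_{(k_1)}\otimes\dots\otimes L^N_{(k_n)}\bigr).
\end{equation}
To present these centralisers, one must present $H_\bk$ and find generators of the kernel.

The first problem was solved for $\bk=(k,1,\dots,1)$ by Poulain d'Andecy and Zaimi \cite{PZ}, assuming $q^{2i}\ne1$ for $1\le i\le k$, and by Demesmay \cite{Dem} at $q=1$. The general case is left open in \cite{PZ}; see \cite{FP} for $gl_2$. The algebra $H_\bk$ is a corner of a $q$-Schur algebra, and presentations of the whole Schur algebra are known \cite{DG,DJS}, but their generators lie outside this corner. For the second problem, a generator was conjectured in \cite{CP}. The conjecture was proved there for $N=2$, for $\bk=(k,1,\dots,1)$, and when all $k_a\le2$. Guilhot and Poulain d'Andecy \cite{GuP} conjectured that a certain Kazhdan--Lusztig element is a generator, and that it equals the element of \cite{CP}. They proved this in the first two of these cases.

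We solve both problems for every $\bk$, in the following steps:
\[
\cB_n\ \rightsquigarrow\ \cB_n^{(\bk)}\cong H_\bk\ \longrightarrow\ \cB_n^{(\bk)}/(C_{N+1})\cong\End_{U_q(gl_N)}\bigl(L^N_{(k_1)}\otimes\dots\otimes L^N_{(k_n)}\bigr).
\]

\paragraph{The algebra $\cB_n$.} Section \ref{secB} defines a finitely presented algebra with parameters $q,\alpha_1,\dots,\alpha_n$. Its generators are closed words in the arrows of the complete directed graph on $n$ vertices, with at most two arrows leaving each vertex. The bound two depends on neither $n$ nor $\bk$. We prove that $\cB_n$ is free and give a basis. It is a quantum form of the generic algebra of Doty, Erdmann and Henke \cite{DEH}.

\paragraph{The algebra $\cB_n^{(\bk)}$.} In Section \ref{secH} we set $\alpha_a=q^{k_a}$ and add relations saying that $k_a+1$ strands cannot leave the vertex $a$. Our main result, Theorem \ref{main}, identifies the quotient with $H_\bk$. It only requires the $q$-factorial of the second largest entry of $\bk$ to be invertible. The added relations are expanded in the generators by an explicit recursion. We do not have a closed formula for this expansion, and we do not claim that the presentation is minimal.

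\paragraph{The centralisers.} In Section \ref{secC} we show that the element of \cite{CP} is a multiple of a quantum Capelli determinant $C_{N+1}$ and that it generates the kernel of \eqref{SW}. We also identify it with the element of \cite{GuP}. As in those papers, the statement on the kernel concerns the semisimple situation.

\paragraph{The one-boundary algebra.} Section \ref{sec1} proves Conjecture 4.13 of \cite{PZ}. We deduce that the presentation proposed there describes the Hecke endomorphism algebra exactly when $q^2\neq1$.

\section{The cycle algebra $\cB_n$}\label{secB}

Throughout, $z=q-q^{-1}$, $[j]=(q^j-q^{-j})/z$ and $[j]!=[1]\cdots[j]$. We also put $\pi_j=q^{j(j-1)/2}[j]!=\sum_{x\in\fS_j}q^{2\ell(x)}$.

\subsection{Definition}

Let $n\ge2$. Let $R$ be the subring of $\QQ(q,\alpha_1,\dots,\alpha_n)$ generated by $q^{\pm1}$, the $\alpha_a^{\pm1}$ and the $(\alpha_a-\alpha_a^{-1})/z$.

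We use words in letters $e_{ab}$, with $a\neq b$ in $\{1,\dots,n\}$, and picture $e_{ab}$ as an arrow from $b$ to $a$. A \emph{graph} is a finite multiset of arrows, so every word has a graph. The weight $\wt\in\ZZ^n$ of a word or graph is the sum of the vectors $\epsilon_a-\epsilon_b$ over its arrows, and $\deg_a$ is the number of its arrows leaving $a$. A word or graph is \emph{closed} if its weight is $0$, and \emph{short} if $\deg_a\le2$ for all $a$. A \emph{cycle} is the graph of an oriented cycle without repeated vertex. Every closed graph is a sum of cycles, and we call such a sum a \emph{decomposition}.

We order the letters totally. Put $e_{ab}\prec e_{cd}$ if $a>b$ and $c<d$. When $a-b$ and $c-d$ have the same sign, put $e_{ab}\prec e_{cd}$ if $a<c$, or if $a=c$ and $b>d$. For $e_{ab}\prec e_{cd}$, define $\Theta$ by the following table, and put $\Theta=0$ in all other cases.
\begin{equation}\label{table}
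\begin{array}{l|l}
\text{condition}&\Theta\\ \hline
b<c<a<d & z\,e_{ad}e_{cb}\\
b<d<a<c,\ \text{ or }\ a<c<b<d,\ \text{ or }\ c<b<d<a & -z\,e_{ad}e_{cb}\\
b=c<a<d & K_b\,e_{ad}\\
a<b=c<d,\ \text{ or }\ b=c<d<a & K_b^{-1}e_{ad}\\
b<a=d<c,\ \text{ or }\ c<b<a=d & -K_a\,e_{cb}\\
b<c<a=d & -K_a^{-1}e_{cb}\\
b=c<a=d & (K_aK_b^{-1}-K_a^{-1}K_b)/z
\end{array}
\end{equation}

\begin{defi}
The cycle algebra $\cB_n$ is the $R$-algebra with generators $X_w$, for $w$ a short closed word, and relations
\begin{gather}
X_\emptyset=1,\qquad X_uX_v=X_{uv},\label{concat}\\
q^{\delta_{bd}}X_{u\,e_{ab}e_{cd}\,v}-q^{\delta_{ac}}X_{u\,e_{cd}e_{ab}\,v}=X_{u\,\Theta\, v}\qquad(e_{ab}\prec e_{cd}).\label{exch}
\end{gather}
Each relation is imposed whenever the words indexing its generators are short and closed. In \eqref{exch}, the symbol $X$ is extended linearly, and $K_i$ stands for the scalar $\alpha_iq^{\wt(v)_i}$.

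The algebra $\hB_n$ is defined in the same way, using all closed words.
\end{defi}

The coefficients lie in $R$, since the units $x$ with $(x-x^{-1})/z\in R$ form a group. The word in $\Theta$ has the same weight as $e_{ab}e_{cd}$ and no larger $\deg_i$. So the right side of \eqref{exch} is short and closed whenever the left side is.

\subsection{An $R$-basis of $\cB_n$}

For each cycle $\gamma$, fix a word with graph $\gamma$ and write $X_\gamma$ for its generator. For each closed graph $G$, fix an ordered decomposition $G=\gamma_1+\dots+\gamma_s$ and put $Y_G=X_{\gamma_1}\cdots X_{\gamma_s}$.

\begin{thm}\label{free}
The natural map $\cB_n\to\hB_n$ is an isomorphism, and the elements $Y_G$ form an $R$-basis.
\end{thm}

We prove here that the $Y_G$ span both algebras. Their independence is proved at the end of Section \ref{secH}.

Place the vertices $1,\dots,n$ in this order on a circle and draw the arrows as chords. Let $|G|$, or $|w|$, be the total Euclidean length of the arrows. Only finitely many graphs have length below a given bound, so we may argue by induction on length. Let $\cF_t$ be the span of the products $X_{\gamma_1}\cdots X_{\gamma_s}$ with $\sum|\gamma_i|<t$.

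\begin{lem}\label{straight}
Let $w$ be a closed word and let $\gamma_1+\dots+\gamma_s$ be any ordered decomposition of its graph. Then, in $\hB_n$,
\[X_w\in q^{\ZZ}X_{\gamma_1}\cdots X_{\gamma_s}+\cF_{|w|}.\]
If $w$ is short, the same holds in $\cB_n$.
\end{lem}
\begin{proof}
In the first two rows of \eqref{table}, the diagonals of a convex quadrilateral are replaced by two opposite sides. In the other rows, two sides of a triangle are replaced by the third, or two opposite arrows are deleted. Hence $|u\Theta v|<|ue_{ab}e_{cd}v|$.

Use \eqref{exch} to reorder $w$ into the concatenation of the words of $\gamma_1,\dots,\gamma_s$, and apply \eqref{concat}. The correction terms have smaller length, and they are short if $w$ is. By induction they lie in $\cF_{|w|}$.
\end{proof}

The next lemma explains why short words suffice. It is a form of Jo\'o's result \cite{Joo} (see also \cite{DoJ}) that the relations of an affine toric quiver variety come from pairs of cycles. We include a direct proof.

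\begin{lem}\label{moves}
Any two decompositions of a closed graph are connected by moves of the following kind: choose some of the cycles whose sum is short, and replace them by another decomposition of that sum.
\end{lem}
\begin{proof}
Let $\mathcal M$ be the free commutative monoid on the cycles, modulo the moves. Consider closed walks up to rotation. If two arrows $f,g$ of a closed walk $u$ have the same source, cutting just before $f$ and $g$ gives two closed walks $u',u''$. By induction on the number of arrows, we construct $\langle u\rangle\in\mathcal M$ such that $\langle u\rangle=\langle u'\rangle+\langle u''\rangle$ for every cut.

If $u$ is short, take the common class of all its decompositions. Otherwise some vertex is visited at least three times. Write $u=u_1u_2u_3$ with each $u_i$ closed at this vertex, and put $\langle u\rangle=\sum\langle u_i\rangle$. Consider a cut at $f,g$. One of the three walks, say $u_3$, contains neither $f$ nor $g$. It is therefore a proper segment of one of the two pieces, say $u''$. Let $u'''$ be $u''$ with this segment deleted. The cut of $u_1u_2$ at $f,g$ gives $u'$ and $u'''$. By induction,
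\[\langle u'\rangle+\langle u''\rangle=\langle u'\rangle+\langle u'''\rangle+\langle u_3\rangle=\langle u_1u_2\rangle+\langle u_3\rangle=\langle u\rangle .\]

Now label the arrows of a closed graph $G$. Consider the permutations of these arrows which send each arrow to one starting at its endpoint. Their orbits are closed walks, and each decomposition of $G$ comes from such a permutation. Two such permutations differ by a product of transpositions of arrows with a common source. Each transposition performs a cut or undoes one. So the sum of $\langle u\rangle$ over the orbits depends only on $G$.
\end{proof}

\begin{prop}\label{span}
The map $\cB_n\to\hB_n$ is surjective. In $\cB_n$, the $Y_G$ span the whole algebra, and those with $|G|<t$ span $\cF_t$.
\end{prop}
\begin{proof}
By Lemma \ref{straight}, the $X_\gamma$ generate both algebras. A sum of two cycles is short. So, by the same lemma, exchanging two adjacent factors of $X_{\gamma_1}\cdots X_{\gamma_s}$ in $\cB_n$ changes it by a power of $q$ modulo $\cF_{|G|}$, where $G=\sum\gamma_i$. The same holds for a move of Lemma \ref{moves}. Hence
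\begin{equation}\label{prodY}
X_{\gamma_1}\cdots X_{\gamma_s}\in q^\ZZ Y_G+\cF_{|G|},
\end{equation}
and induction on length concludes the proof.
\end{proof}

By Theorem \ref{free}, every closed word $w$ defines an element $X_w\in\cB_n$. The proof of Lemma \ref{straight} is a terminating recursion which writes it as a polynomial in the $X_\gamma$.

\section{The fused Hecke algebra}\label{secH}

\subsection{Definition of $H_\bk$}

Let $\bk=(k_1,\dots,k_n)$ be positive integers with sum $m$. Let $\Bbbk$ be a commutative ring with a unit $q$. The Hecke algebra $H_m$ has generators $\si_i$ with $(\si_i-q)(\si_i+q^{-1})=0$, and standard basis $(\si_x)_{x\in\fS_m}$. Let $\fS_\bk$ be the Young subgroup preserving consecutive blocks of sizes $k_1,\dots,k_n$. Put
\[\Lambda_\bk=\sum_{x\in\fS_\bk}q^{\ell(x)}\si_x,\qquad H_\bk=\End_{H_m}(\Lambda_\bk H_m).\]
If all $[k_a]!$ are invertible, then $P=\Lambda_\bk/\prod_a\pi_{k_a}$ is an idempotent, and $H_\bk=PH_mP$ is the fused Hecke algebra of \cite{CP}.

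The algebra $H_\bk$ commutes with base change. It is free, with a standard basis indexed by the double cosets of $\fS_\bk$, that is, by the matrices over $\mathbb N$ with row and column sums $\bk$ \cite{DJ}. Erasing the diagonal identifies these matrices with the closed graphs such that $\deg_a\le k_a$ for all $a$. We call such graphs \emph{admissible}.

\paragraph{Tensor space.} Let $V$ have basis $v_1,\dots,v_n$, and put
\[\check R(v_a\otimes v_c)=q^{\delta_{ac}}v_c\otimes v_a+z\,\delta_{a>c}\,v_a\otimes v_c .\]
Then $H_m$ acts on the right on $W=V^{\otimes m}$, with $\si_i$ acting as $\check R_i$. The weight space $W_\mu$ is generated by $v_\mu=v_1^{\otimes\mu_1}\otimes\dots\otimes v_n^{\otimes\mu_n}$ and is isomorphic to $\Lambda_\mu H_m$. Thus $H_\bk=\End_{H_m}(W_\bk)$.

Following \cite{FRT}, put $L^\pm=\check R_m^{\pm1}\cdots\check R_1^{\pm1}:V\otimes W\to W\otimes V$, and write $L^\pm(v_a\otimes x)=\sum_bt^\pm_{ab}x\otimes v_b$. By the braid relations, the operators $t^\pm_{ab}$ commute with $H_m$. Explicitly,
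\begin{equation}\label{coprod}
t^\pm_{ab}=\sum_{c_1,\dots,c_{m-1}}t^\pm_{ac_1}\otimes t^\pm_{c_1c_2}\otimes\dots\otimes t^\pm_{c_{m-1}b}.
\end{equation}
On a single factor $V$, we have $t^\pm_{aa}v_c=q^{\pm\delta_{ac}}v_c$, and for $a\ne b$ we have $t^\pm_{ab}v_c=\pm z\,\delta_{bc}v_a$ if $\pm(a-b)>0$, and $t^\pm_{ab}=0$ otherwise.

So on $W$ we have $t^\pm_{ab}=0$ when $\pm(a-b)<0$, and $t^\pm_{aa}=K_a^{\pm1}$, where $K_a$ acts on $W_\mu$ by $q^{\mu_a}$. Define operators
\[e_{ab}=t^+_{ab}/z\quad(a>b),\qquad e_{ab}=-t^-_{ab}/z\quad(a<b).\]
They are defined over $\ZZ[q^{\pm1}]$, hence over $\Bbbk$, and $e_{ab}$ maps $W_\mu$ to $W_{\mu+\epsilon_a-\epsilon_b}$. Any closed word therefore acts on $W_\bk$ as an element of $H_\bk$.

\subsection{An algebraic description of $H_\bk$}

For each vertex $a$ and each multiset of $k_a+1$ cycles through $a$, choose a word whose graph is the sum of these cycles and whose last $k_a+1$ letters are the arrows leaving $a$. We call the chosen words \emph{bouquets}. There are finitely many of them, and any choice will do.

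\begin{defi}
The algebra $\cB_n^{(\bk)}$ is the specialisation of $\cB_n$ along $R\to\ZZ[q^{\pm1}]\to\Bbbk$, $\alpha_a\mapsto q^{k_a}$, with the additional relations $X_w=0$ for all bouquets $w$.
\end{defi}

\begin{thm}\label{main}
Let $k'$ be the second largest entry of $\bk$, counted with multiplicity, and suppose that $[k']!$ is invertible in $\Bbbk$. Sending $X_w$ to the action of $w$ on $W_\bk$ gives an isomorphism
\[\phi:\cB_n^{(\bk)}\to H_\bk .\]
The elements $Y_G$ with $G$ admissible form a basis.
\end{thm}

The hypothesis holds whenever $P$ is defined. For $\bk=(k,1,\dots,1)$ it is empty.

\paragraph{Example.} For $n=2$ there is one cycle, and $\cB_2$ is the polynomial ring in $t=X_{e_{21}e_{12}}$. The bouquet at the vertex $2$ is $e_{21}^{k_2+1}e_{12}^{k_2+1}$. Its relation reads
\[\prod_{j=0}^{k_2}\bigl(t-[j][k_1-k_2+j+1]\bigr)=0.\]

\subsection{Proof of Theorems \ref{free} and \ref{main}}

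Let $\hB_n^{(\bk)}$ be the specialisation of $\hB_n$ modulo the bouquets. We first prove Theorem \ref{main} for this algebra, without using Theorem \ref{free}.

\paragraph{The morphism property.} We may work over $\ZZ[q^{\pm1}]$. For signs $\varepsilon,\eta$, put
\[L^{\varepsilon\eta}=(L^\varepsilon\otimes1)(1\otimes L^\eta):V\otimes V\otimes W\to W\otimes V\otimes V.\]
The braid relations give
\begin{equation}\label{RLL}
\check R\,L^{\varepsilon\eta}=L^{\eta\varepsilon}\check R\qquad\text{for }\varepsilon\eta\in\{++,\,--,\,+-\},
\end{equation}
where $\check R$ acts on the two auxiliary copies of $V$. Apply this to $v_a\otimes v_c\otimes x$ and take the coefficient of $v_d\otimes v_b$:
\[q^{\delta_{bd}}\,t^\varepsilon_{ab}t^\eta_{cd}-q^{\delta_{ac}}\,t^\eta_{cd}t^\varepsilon_{ab}
=z\bigl(\delta_{a>c}\,t^\eta_{ad}t^\varepsilon_{cb}-\delta_{d>b}\,t^\varepsilon_{ad}t^\eta_{cb}\bigr).\]
For $e_{ab}\prec e_{cd}$, let $\varepsilon,\eta$ be the signs of $a-b$ and $c-d$, and divide by $\varepsilon\eta z^2$. By the triangularity of $t^\pm$, the right side becomes the element $\Theta$ of \eqref{table}. On $vW_\bk$ the operator $K_i$ acts by $q^{k_i+\wt(v)_i}$, so \eqref{exch} holds. Relation \eqref{concat} is clear.

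The last $k_a+1$ letters of a bouquet send $W_\bk$ to a weight space whose $a$-th coordinate is $-1$. That space is zero, so bouquets act as zero.

\paragraph{Surjectivity.} We use the monomial basis of Beilinson, Lusztig and MacPherson \cite[Proposition 3.9]{BLM}; see also \cite[Chapter 13]{DDPW}. For each matrix $M$ with row and column sums $\bk$, there is a product of divided powers of Chevalley generators whose exponents are off-diagonal entries of $M$, and which equals the standard basis element of $M$, up to a unit, plus lower terms. These products thus form a basis of $H_\bk$. An off-diagonal entry of $M$ is at most $k'$. Since $[k']!$ is invertible, $H_\bk$ is spanned by monomials in the Chevalley generators themselves.

On $W_\mu$, a Chevalley generator is, up to a power of $q$, the standard basis element whose matrix has a single off-diagonal entry $1$, adjacent to the diagonal. By \eqref{coprod}, $e_{h+1,h}v_\mu$ is the sum of the tensors obtained by changing one index $h$ into $h+1$, with powers of $q$ as coefficients. It is supported on that single double coset. So $e_{h+1,h}$ agrees on $W_\mu$ with a Chevalley generator up to a power of $q$, and likewise for $e_{h,h+1}$. Hence $\phi$ is surjective.

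\paragraph{Injectivity.} Let $G$ be a closed graph with $\deg_aG>k_a$. A decomposition of $G$ contains $k_a+1$ cycles through $a$. So $G$ is the graph of a word $ww'$ with $w$ a bouquet and $w'$ closed. In $\hB_n^{(\bk)}$ we have $X_{ww'}=X_wX_{w'}=0$, and Lemma \ref{straight} gives $Y_G\in\cF_{|G|}$.

By Proposition \ref{span} and induction on length, the admissible $Y_G$ span $\hB_n^{(\bk)}$. Their images span $H_\bk$, which is free of rank equal to their number. So the images form a basis, and $\phi$ is an isomorphism.

\paragraph{End of the proof.} Suppose that $\sum r_GY_G=0$ is a finite relation in $\hB_n$, with $r_G\in R$. When all $k_a$ are large, every $G$ that occurs is admissible. The above, with $\Bbbk=\QQ(q)$, gives $r_G(q,q^{k_1},\dots,q^{k_n})=0$ for all such $\bk$. As $r_G$ is a Laurent polynomial in the $\alpha_a$ over $\QQ(q)$, it is zero.

With Proposition \ref{span}, this proves Theorem \ref{free}. Therefore $\cB_n^{(\bk)}=\hB_n^{(\bk)}$, and Theorem \ref{main} follows. \qed

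\section{Centralisers of $U_q(gl_N)$}\label{secC}

Put $r=N+1\ge2$, and write $S^\lambda$ for the Specht modules. When $H_m$ is semisimple, the irreducible $H_\bk$-modules are the non-zero spaces $PS^\lambda$. Their dimensions are the Kostka numbers $K_{\lambda\bk}$, and the branching rules are described by semistandard tableaux \cite{CP}. In particular such a $\lambda$ has at most $n$ rows.

\subsection{The fused antisymmetriser}

In this subsection and the next, $n=r$ and $\Bbbk=\QQ(q)$. The identities we obtain specialise to any ring over which $P$ is defined.

Let $A=\sum_{x\in\fS_r}(-q^{-1})^{\ell(x)}\si_x$. Let $\rho\in\fS_m$ send each $a\le r$ to the first element of the $a$-th block, and be increasing on $\{r+1,\dots,m\}$. The element of \cite{CP} is
\[\AS=P\si_\rho A\si_\rho^{-1}P .\]
It antisymmetrises one strand from each block and leaves the other strands vertical.

\begin{lem}\label{vanish}
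We have $P\si_yA=0=A\si_{y^{-1}}P$ if $y$ sends two of $1,\dots,r$ into one block. This is the case if $\ell(y)<\ell(\rho)$. Consequently $\AS=P\si_\rho A\si_{\rho^{-1}}P$.
\end{lem}
\begin{proof}
We may assume that $y$ is minimal in $\fS_\bk y\fS_r$. Then $\fS_r\cap y^{-1}\fS_\bk y$ is a non-trivial standard parabolic subgroup. So $\si_y\si_i=\si_j\si_y$ for some $i,j$ with $\si_iA=-q^{-1}A$ and $P\si_j=qP$. This forces $P\si_yA=0$, and the other equality is symmetric.

If $y$ sends $1,\dots,r$ to distinct blocks, then $\ell(y)\ge\sum_{a\le r}(y(a)-a)\ge\sum_{a\le r}(\rho(a)-a)=\ell(\rho)$. Finally, $\si_\rho^{-1}-\si_{\rho^{-1}}$ is a combination of elements $\si_{y^{-1}}$ with $\ell(y)<\ell(\rho)$.
\end{proof}

We recall the Schur relations \cite[Chapters 7 and 9]{GeP}. For $h\in H_m$, the element $\sum_y\si_yh\si_{y^{-1}}$ acts on $S^\lambda$ by the scalar $s_\lambda\chi_\lambda(h)$. Here $\chi_\lambda$ is the character and
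\begin{equation}\label{schur}
s_\lambda=q^{b(\lambda')-b(\lambda)}\prod_{\square\in\lambda}[\mathrm{hook}(\square)],\qquad b(\lambda)=\sum_i(i-1)\lambda_i .
\end{equation}

\begin{prop}\label{eig}
The element $\AS$ is central in $H_\bk$, and it acts on $PS^\lambda$ by
\[q^{-r(r-1)/2}\prod_{a=1}^r\frac{[\lambda_a+r-a]}{[k_a]}.\]
\end{prop}
\begin{proof}
We use a relative norm, as in \cite{Jon}. Let $\fS'=\fS_r\times\fS_{m-r}$, and put $Z=\sum_d\si_dA\si_{d^{-1}}$, where $d$ runs over the minimal representatives of the cosets $d\fS'$.

Choose primitive idempotents $p_\nu$ of type $\nu$, and put $h=\sum_{\nu\vdash m-r}s_\nu^{-1}\,p_{(1^r)}\otimes p_\nu$. Since $A=s_{(1^r)}p_{(1^r)}$, the Schur relations for $\fS'$ give $\sum_{y\in\fS'}\si_yh\si_{y^{-1}}=A$. Hence $Z=\sum_{y\in\fS_m}\si_yh\si_{y^{-1}}$. By the Pieri rule, $Z$ acts on $S^\lambda$ by $\sum_\nu s_\lambda/s_\nu$, summed over the $\nu$ for which $\lambda/\nu$ is a vertical strip of size $r$.

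If $\lambda$ has fewer than $r$ rows, there is no such $\nu$. If it has $r$ rows, the only one is $\lambda-(1^r)$. In both cases \eqref{schur} gives the scalar
\[q^{m-r-r(r-1)/2}\prod_{a=1}^r[\lambda_a+r-a].\]

By Lemma \ref{vanish}, only those $d$ which send $1,\dots,r$ to distinct blocks contribute to $PZP$. They are the products $u\rho$, with lengths adding, where $u\in\fS_\bk$ moves the first element of block $a$ to the right by $j_a$ steps, $0\le j_a<k_a$. As $P\si_u=q^{\sum j_a}P$, we get
\[PZP=\prod_a\bigl(1+q^2+\dots+q^{2(k_a-1)}\bigr)\,\AS=q^{m-r}[k_1]\cdots[k_r]\,\AS .\]
The proposition follows.
\end{proof}

\subsection{Expression in the generators}

For $x\in\fS_r$, let $w_x$ be the word $e_{x(1)1}\cdots e_{x(r)r}$ with the factors at fixed points omitted. It is short and closed. Define
\begin{equation}\label{capelli}
C_r=\sum_{x\in\fS_r}(-q^{-1})^{\ell(x)}\prod_{x(b)=b}[k_b+r-b]\ \prod_{x(b)>b}q^{r-b}\ \prod_{x(b)<b}q^{b-r}\ \ X_{w_x}.
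\end{equation}
This is the quantum Capelli determinant of Noumi, Umeda and Wakayama \cite{NUW} at a fixed weight. The proof below includes the standard fusion argument for its centrality, in our conventions.

\begin{prop}\label{CAS}
We have $\phi(C_r)=q^{r(r-1)/2}[k_1]\cdots[k_r]\,\AS$.
\end{prop}
\begin{proof}
Put $L(s)=(q^sL^+-q^{-s}L^-)/z$, with entries $e_{ab}(s)$. Thus $e_{ab}(s)=q^{\pm s}e_{ab}$ for $\pm(a-b)>0$, and $e_{aa}(s)$ acts on $W_\mu$ by $[\mu_a+s]$. Then $\phi(C_r)$ is the restriction to $W_\bk$ of
\[C=\sum_{x\in\fS_r}(-q^{-1})^{\ell(x)}e_{x(1)1}(r-1)\,e_{x(2)2}(r-2)\cdots e_{x(r)r}(0).\]

Call a tensor antisymmetric if $\check R$ acts on it by $-q^{-1}$ in the two auxiliary factors. We have
\[z^2(L(s+1)\otimes1)(1\otimes L(s))=q^{2s+1}L^{++}+q^{-2s-1}L^{--}-(qL^{+-}+q^{-1}L^{-+}).\]
By \eqref{RLL}, the first two terms preserve antisymmetry. On antisymmetric tensors the bracket equals $(q-\check R)L^{+-}$, whose image is antisymmetric.

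The tensors of $V^{\otimes r}$ that are antisymmetric in all adjacent pairs are the multiples of $\Omega=\sum_x(-q^{-1})^{\ell(x)}v_{x(1)}\otimes\dots\otimes v_{x(r)}$. Hence the composite of $L(r-1),\dots,L(0)$, a map $V^{\otimes r}\otimes W\to W\otimes V^{\otimes r}$, sends $\Omega\otimes y$ to $Cy\otimes\Omega$. This composite is a polynomial in the $\check R_i$, so it commutes with the operators $t^\pm_{ab}$ of $V^{\otimes(r+m)}$. These operators preserve the line of $\Omega$ in $V^{\otimes r}$, so $t^\pm_{ab}\Omega=q^{\pm1}\delta_{ab}\Omega$. By \eqref{coprod}, $C$ therefore commutes with all $t^\pm_{ab}$ on $W$.

It also commutes with $H_m$. By Schur--Weyl duality, $C$ is a scalar on the isotypic component of $W$ of type $\lambda$. A highest weight vector is killed by all $e_{ab}$ with $a<b$. Reading the factors of $C$ from the right, we see that only $x=1$ contributes on such a vector. So the scalar is $\prod_a[\lambda_a+r-a]$. Now compare with Proposition \ref{eig}.
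\end{proof}

\subsection{Isomorphism with the centralisers}

Now let $n\ge r$. We regard $\AS\in H_{(k_1,\dots,k_r)}$ as an element of $H_\bk$ by adding vertical strands, and $C_r$ as an element of $\cB_n^{(\bk)}$. Proposition \ref{CAS} still holds, because by \eqref{coprod} the $e_{ab}$ with $a,b\le r$ leave the tensor factors $v_c$ with $c>r$ untouched.

\begin{thm}\label{kernel}
Let $k_1\ge\dots\ge k_n$ and $n>N$, and let $\Bbbk$ be a field in which $[m]!\ne0$. The ideal of $H_\bk$ generated by $\AS$ is the sum of the blocks indexed by the partitions with more than $N$ rows.
\end{thm}
\begin{proof}
The algebras are semisimple, so we must find the modules $PS^\lambda\ne0$ on which $\AS$ is non-zero. By Proposition \ref{eig}, this happens exactly when the restriction to $H_{(k_1,\dots,k_r)}$ contains a partition with $r$ rows. Equivalently, in some semistandard tableau of shape $\lambda$ and content $\bk$, the entries $1,\dots,r$ occupy $r$ rows. This is impossible if $\lambda$ has at most $N$ rows.

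Suppose that $\lambda$ has $p\ge r$ rows. By the Gale--Ryser theorem \cite{Rys}, $K_{\lambda\bk}\ne0$ if and only if there is a $0$--$1$ matrix with row sums $\bk$ and column sums $\lambda'$. Take such a matrix. Suppose that its first column has a $0$ in row $i$ and a $1$ in row $j>i$. Since $k_i\ge k_j$, another column has the opposite entries in these rows, and we may flip all four entries. So we may assume that the ones of the first column lie in rows $1,\dots,p$.

Deleting this column shows that there is a semistandard tableau of shape $\lambda-(1^p)$ and content $\bk-(1^p,0^{n-p})$. Adding the column $1,\dots,p$ on its left gives the required tableau.
\end{proof}

For $\Bbbk=\CC(q)$, or for $q\in\CC^\times$ not a root of unity, this sum of blocks is the kernel of \eqref{SW} \cite{CP}. So Theorem \ref{kernel} proves the conjecture of \cite{CP}. The centraliser does not depend on the order of the $k_a$ up to isomorphism, and Theorem \ref{main} and Proposition \ref{CAS} present it in all cases.

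\begin{coro}
Let $\Bbbk=\CC(q)$, or let $q\in\CC^\times$ not be a root of unity, and let $k_1\ge\dots\ge k_n$. The centraliser of $L^N_{(k_1)}\otimes\dots\otimes L^N_{(k_n)}$ is isomorphic to $\cB_n^{(\bk)}$ if $n\le N$, and to its quotient by the single relation $C_{N+1}=0$ if $n>N$.
\end{coro}

\subsection{Kazhdan--Lusztig description}

We return to $n=r$ and $\Bbbk=\QQ(q)$. As in \cite{GuP}, let $(C^\dagger_y)$ be the bar-invariant basis of $H_m$ with $C_y^\dagger\in(-1)^{\ell(y)}\si_y+\sum_{x<y}q\ZZ[q]\si_x$. Let $\mathrm{sh}(y)$ be the Robinson--Schensted shape of $y$. We use the following facts \cite{GuP,Lus}.
\begin{itemize}
\item The structure constants of this basis are bar-invariant and lie in $\mathbb N[q^{\pm1}]$.
\item The $C_y^\dagger$ with $\mathrm{sh}(y)\trianglelefteq\lambda$ span an ideal, and $C^\dagger_y$ kills $S^\lambda$ unless $\lambda\trianglelefteq\mathrm{sh}(y)$.
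\item $PC_y^\dagger P=0$ unless $y$ is minimal in its double coset, and the remaining elements $PC_d^\dagger P$ form a basis of $H_\bk$.
\item Exactly one minimal representative $d_0$ has the hook shape $\theta=(m-r+1,1^{r-1})$.
\end{itemize}
The generator proposed in \cite{GuP} is $PC^\dagger_{d_0}P$. With Theorem \ref{kernel}, the next result proves both conjectures made there. Its proof uses the familiar recognition of a canonical basis element by its norm, due to Kashiwara and Lusztig.

\begin{thm}
We have $PC^\dagger_{d_0}P=q^{r(r-1)/2}\AS$.
\end{thm}
\begin{proof}
Put $Q=q^{r(r-1)/2}\AS$, and let $w_0$ be the longest element of $\fS_r$. Then $C^\dagger_{w_0}=q^{r(r-1)/2}A$ and $\mathrm{sh}(w_0)=\theta$. The element $C^\dagger_{\rho w_0}$ equals $(-1)^{\ell(\rho)}\si_\rho C^\dagger_{w_0}$ plus a combination of elements $\si_yC^\dagger_{w_0}$ with $\ell(y)<\ell(\rho)$. So Lemma \ref{vanish} gives
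\[[r]!\,Q=PC^\dagger_{\rho w_0}C^\dagger_{w_0\rho^{-1}}P .\]
Write $Q=\sum_dy_d\,PC_d^\dagger P$. By the definition of $\AS$, the $y_d$ lie in $\ZZ[q^{\pm1}]$ and vanish unless $\mathrm{sh}(d)\trianglelefteq\theta$. By the last display they are bar-invariant, and $[r]!\,y_d\in\mathbb N[q^{\pm1}]$.

Let $(\,,)$ be the bilinear form on $H_m$ for which the $\si_y$ are orthonormal. Thus $(x,x')=\sum_\lambda\chi_\lambda(x^*x')/s_\lambda$, where $*$ is the anti-involution $\si_y\mapsto\si_{y^{-1}}$. The elements $P\si_dP$ have disjoint supports, and their norms lie in $1+q\ZZ[[q]]$. Also $P\si_yP=q^{\ell(y)-\ell(d)}P\si_dP$ for $y$ in the double coset of $d$. Hence
\[(PC^\dagger_dP,PC^\dagger_{d'}P)\in\delta_{dd'}+q\ZZ[[q]].\]

By Proposition \ref{eig} and $Q^*=Q$,
\[(Q,Q)=\sum_{\lambda\text{ with $r$ rows}}\frac{K_{\lambda\bk}}{s_\lambda}\prod_a\frac{[\lambda_a+r-a]^2}{[k_a]^2}.\]
By \eqref{schur}, the term indexed by $\lambda$ begins with $K_{\lambda\bk}\,q^{2b(\lambda)-r(r-1)}$. This exponent is positive except for $\lambda=\theta$, where it is $0$ and $K_{\theta\bk}=1$. So $(Q,Q)\in1+q\ZZ[[q]]$.

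If $j$ is the least power of $q$ occurring in the $y_d$, then $(Q,Q)$ begins with $q^{2j}$ times the sum of the squares of their coefficients of $q^j$. So $j=0$, and by bar-invariance one $y_d$ is $\pm1$ and the others are $0$. The sign is $+$ by positivity. Finally, $Q$ does not kill $S^\theta$, so $\mathrm{sh}(d)=\theta$ and $d=d_0$.
\end{proof}

\section{The one-boundary algebra at roots of unity}\label{sec1}

In this section $\bk=(k,1^n)$, and we follow the notation of \cite{PZ}. The Hecke algebra of the Coxeter group $B_n$, over $\CC[q^{\pm1},\alpha_1^{\pm1},\alpha_2^{\pm1}]$, has generators $g_0,\dots,g_{n-1}$. They satisfy $(g_0-\alpha_1)(g_0-\alpha_2)=0$, and $(g_i-q)(g_i+q^{-1})=0$ for $i\ge1$. Let $\ell_0(w)$ count the occurrences of $s_0$ in a reduced word of $w$. With indices modulo $2$, put
\[E_n^{(x,\alpha_b)}=\sum_{w\in B_n}x^{\ell(w)-\ell_0(w)}(-\alpha_{b+1}^{-1})^{\ell_0(w)}g_w .\]
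The algebra $\cA_n$ is the quotient by $E_2^{(-q^{-1},\alpha_2)}$. By \cite[Proposition 2.8]{PZ},
\begin{equation}\label{PZdiv}
E_j^{(q,\alpha_2)}\in[j]!\,\cA_j\qquad\text{for all }j.
\end{equation}

\subsection{Divisibility of the quasi-idempotent}

The following statement is \cite[Conjecture 4.13]{PZ}.

\begin{thm}\label{div}
For $(\alpha_1,\alpha_2)=(q^{-2},q^{2k})$, the element $E_{k+1}^{(q,\alpha_1)}$ is divisible by $[k+1]!$ in the specialisation of $\cA_{k+1}$ over $\CC[q^{\pm1}]$.
\end{thm}
\begin{proof}
We first compute in the generic Hecke algebra of $B_n$, which is torsion-free. Put
\[G_{n,i}=\sum_{\ell_0(w)=i}q^{\ell(w)-i}g_w,\qquad F_n(y)=\sum_{i=0}^n(-1)^iy^{n-i}G_{n,i}.\]
Then $F_n(\alpha_2)=\alpha_2^nE_n^{(q,\alpha_1)}$ and $F_j(\alpha_1)=\alpha_1^jE_j^{(q,\alpha_2)}$.

Let $\Lambda_j=\sum_{x\in\fS_j}q^{\ell(x)}g_x$. The set $\{\ell_0=i\}$ is a double coset of $\fS_n$. Its minimal element $d_i$ lies in $B_i$ and does not depend on $n$, and $\fS_n\cap d_i\fS_nd_i^{-1}=\fS_i\times\fS_{n-i}$. Hence $\pi_i\pi_{n-i}G_{n,i}=q^{\ell(d_i)-i}\Lambda_ng_{d_i}\Lambda_n$. Using this for both $j$ and $n$, we obtain
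\[\Lambda_nG_{j,i}\Lambda_n=\frac{\pi_j^2\,\pi_{n-i}}{\pi_{j-i}}\,G_{n,i}\qquad(i\le j\le n).\]

Let $\Lambda'$ be the analogue of $\Lambda_{n-j}$ in $g_{j+1},\dots,g_{n-1}$. It commutes with $F_j(\alpha_1)$. Summing over minimal coset representatives, write $\Lambda_n=U\Lambda_j\Lambda'=\Lambda_j\Lambda'U'$. Put $D_j=UF_j(\alpha_1)\Lambda'U'$. Then
\[D_j=\frac{\Lambda_nF_j(\alpha_1)\Lambda_n}{\pi_j^2\,\pi_{n-j}}=\sum_{i\le j}(-1)^i\alpha_1^{j-i}\frac{\pi_{n-i}}{\pi_{j-i}\pi_{n-j}}\,G_{n,i}.\]
We now apply, with $p=n-i$, the $q$-binomial form of Newton interpolation:
\[y^p=\sum_{s=0}^p\frac{\pi_p}{\pi_s\pi_{p-s}}\,\alpha_1^{p-s}\prod_{t=0}^{s-1}(y-q^{2t}\alpha_1).\]
It gives
\begin{equation}\label{newton}
F_n(y)=\sum_{j=0}^nD_j\prod_{t=0}^{n-j-1}(y-q^{2t}\alpha_1).
\end{equation}

By \eqref{PZdiv}, the image of $D_j$ in $\cA_n$ is divisible by $[j]!$. Take $n=k+1$ and $y=\alpha_2=q^{2n}\alpha_1$. Then $y-q^{2t}\alpha_1=\alpha_1q^{n+t}z[n-t]$, so the coefficient of $D_j$ in \eqref{newton} is divisible by $[n][n-1]\cdots[j+1]$. Every term is therefore divisible by $[n]!$.
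\end{proof}

\subsection{Isomorphism theorem}

Let $\cA_n^{(k)}$ be the above specialisation of $\cA_n$ over $\CC[q^{\pm1}]$, with the relation $E_{k+1}^{(q,\alpha_1)}/[k+1]!=0$ added when $n>k$. It is shown in \cite[Proposition 4.15]{PZ} that the statement of Theorem \ref{div} implies that $\cA_n^{(k)}$ is free. A basis consists of the $g_w$ such that $w$ avoids the pattern $\bar1\bar2$ and $\ell_0(w)\le k$.

\begin{thm}\label{oneb}
Over $\mathcal O=\CC[q^{\pm1},z^{-1}]$, the algebras $\cA_n^{(k)}$ and $H_{(k,1^n)}$ are isomorphic. In particular, they are isomorphic for every $q\in\CC^\times$ with $q^2\ne1$.
\end{thm}
\begin{proof}
Over $\CC(q)$, an isomorphism $\psi$ is given in \cite[Theorem 4.10]{PZ}. It sends $g_i$ to $S_i=P\si_{k+i}$ for $i\ge1$, and $g_0$ to $P+zq^{k-1}[k]T$, where $T=P\si_kP$. Both $\mathcal O$-forms are free, so it suffices to show that $\psi$ maps one onto the other.

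The standard basis of $H_{(k,1^n)}$ over $\mathcal O$ consists of the elements $(\pi_k/\pi_{k-j})P\si_dP$. Here $d$ is a minimal double coset representative, and $j$ is the number of strands of $d$ leaving the first block. Let $\mathcal H_j$ be the span of those with at most $j$ such strands. The images of the generators lie in the $\mathcal O$-form. As $z$ is invertible, $\psi(\cA_n^{(k)})$ contains $[k]T$ and the $S_i$.

Let $U_j=P\si_dP$ for the shortest $d$ with $j$ leaving strands. Every other $P\si_dP$ with $j$ leaving strands is obtained from $U_j$ by multiplying on both sides by elements $S_i$. For $1\le j<\min(k,n)$, the surjectivity computation in \cite[\S4.3]{PZ} gives
\[[k]\,TS_1\cdots S_jU_j=[k-j]\,U_{j+1}+PhP,\]
where $h$ has coefficients in $\ZZ[q^{\pm1}]$ and does not involve the first $k-j$ strands. Multiply this by $\pi_k/\pi_{k-j}$. The last term then lies in $\mathcal H_j$, and the first term on the right becomes a unit times $(\pi_k/\pi_{k-j-1})U_{j+1}$. Since $U_0=P$ and $U_1=T$, induction shows that $\psi(\cA_n^{(k)})$ contains every $\mathcal H_j$.
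\end{proof}

\begin{rem}
For $n\ge1$, the condition $q^2\ne1$ cannot be removed. If $q^2=1$, the conjugates of $g_0-1$ by $\fS_n$ commute and have square zero. They generate a non-zero nilpotent ideal of $\cA_n^{(k)}$, whereas $H_{(k,1^n)}$ is semisimple. Theorem \ref{main} covers these two values of $q$ as well.
\end{rem}

\end{document}
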